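\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[ASD2P for infinite cardinals by averaging]{Attaining strong diameter two property in $C(K)$ and $L_1(\mu)$ by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the characterizations, due to Ciaci, Langemets and Lissitsin, of the spaces $C(K)$ and $L_1(\mu)$ in which all convex series of slices of the unit ball reach the unit sphere. We recover all of their equivalent conditions, their result on $C(K)$ for larger cardinals, and their duality with octahedral norms. The required points of a slice are found by averaging, without representing the functional that defines it. As a consequence, the argument applies to $L_1(\mu;E)$ for every atomless measure $\mu$ and every Banach space $E$.
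\end{abstract}

\maketitle

\section{Introduction}

A Banach space has the \emph{strong diameter two property} (SD2P) when all finite convex combinations of slices of its unit ball have diameter two \cite{ALN}. Abrahamsen and Lima asked in \cite[Section~3]{AL} for which spaces such combinations always contain a point of norm one, and this attaining version was studied further in \cite{LMR}. Ciaci, Langemets and Lissitsin \cite{CLL} then introduced transfinite forms of both properties, the SD2P$_\kappa$ and the 1-ASD2P$_\kappa$. For recent work in the same direction, see \cite{ALMR}.

The subject of this note is the main result of \cite{CLL}, by which we mean the two characterizations announced in its abstract: \emph{$C(K)$ has the 1-ASD2P$_\omega$ exactly when $K$ is uncountable, in which case it even has the 1-ASD2P$_{<|K|}$, and for localizable $\mu$ the space $L_1(\mu)$ has the 1-ASD2P$_\omega$ exactly when $\mu$ is atomless.} The complete statements are \cite[Theorem~6.3, Corollaries~6.5 and~6.8]{CLL}. We prove them from the definitions as Theorem~\ref{thm:CK} and Corollaries~\ref{cor:CK} and~\ref{cor:L1}, along with the duality theorem \cite[Theorem~3.2]{CLL}.

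For $C(K)$, the proof in \cite{CLL} represents functionals by measures, avoids their atoms, and uses regularity to estimate integrals. For $L_1(\mu)$, it starts from the Daugavet property of $L_\infty(\mu)$ and derives a weak$^*$ property of the bidual through \cite[Example~3.4]{AL}, which rests on \cite[Lemma~2.12]{KSSW}. It then returns to $L_1(\mu)$ by means of $L$-embeddedness and a stability result for $\ell_1$-sums. A more direct route is \cite[Theorem~6.14(a)]{CLL}. It combines the identity $L_1(\mu;E)^*=L_\infty(\mu;E^*)$, a nested disjoint refinement of a sequence of sets, and a criterion for the existence of a common norming functional.

We use one observation in both cases: if an average lies in a slice, then so does one of its terms. In $C(K)$ it shows that a slice meets the face $\{f:f(t)=1\}$ of the ball for all but finitely many $t$. In $L_1(\mu)$ it shows that a slice contains multiples of indicators of arbitrarily small sets, and a single subtraction makes these sets disjoint. Neither argument needs a description of the dual space. For this reason the assumptions of \cite[Theorem~6.14(a)]{CLL} that serve to identify $L_1(\mu;E)^*$ can be dropped (Theorem~\ref{thm:L1}).

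The individual devices are not new. Averaging disjoint perturbations is a standard way to verify the Daugavet equation (see \cite{W}), and the perturbation we average is the one in \cite[Theorem~6.3]{CLL}. Disjoint normalized indicators are used for finitely many slices in \cite[Example~3.2]{AL}. Removing sets of rapidly decreasing measure is a classical technique, as in \cite{KP}, and it also underlies \cite[Lemma~6.12]{CLL}. The duality is proved as in the finite case \cite{BLR,HLP}.

Section~\ref{sec:prelim} contains the definitions and two reformulations, and Section~\ref{sec:duality} the duality. The characterizations are proved in Section~\ref{sec:examples}.

All spaces are real and non-zero. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of a Banach space $X$. The \emph{slices} and the \emph{face} determined by $x^*\in S_{X^*}$ are
\[
S(x^*,\e):=\{x\in B_X:x^*(x)\ge1-\e\},\qquad F(x^*):=\{x\in B_X:x^*(x)=1\},
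\]
where $0<\e<1$. The space $X$ has the \emph{Daugavet property} if $\|I+T\|=1+\|T\|$ for all rank-one operators $T$ on $X$.

\section{Preliminary results}\label{sec:prelim}

Throughout, $\kappa$ is an infinite cardinal. In the name of a property, the index $\kappa$ stands for $<\kappa^+$, so the index $\omega$ refers to countable sets and separable subspaces.

\begin{definition}[see {\cite[Definitions~2.11 and~2.12]{CLL}}]
Let $X$ be a Banach space and $Y$ a subspace of $X^*$. The pair $(X,Y)$ has
\begin{itemize}
\item[(a)] the \emph{SD2P$_{<\kappa}$} if, given $A\subset S_Y$ with $|A|<\kappa$ and $\e\in(0,1)$, there is $x^*\in S_{X^*}$ such that $S(x^*,\e)\cap S(y^*,\e)\cap S_X\ne\emptyset$ for all $y^*\in A$;
\item[(b)] the \emph{1-ASD2P$_{<\kappa}$} if, given $A\subset S_Y$ with $|A|<\kappa$, there is $x^*\in S_{X^*}$ such that $F(x^*)$ meets $S(y^*,1/k)$ for all $y^*\in A$ and all integers $k\ge2$.
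\end{itemize}
Properties of $X$ refer to the pair $(X,X^*)$, and weak$^*$ properties of $X^*$ to the pair $(X^*,X)$.
\end{definition}

As in \cite{CLL}, we use the SD2P in the following form: each finite convex combination $C$ of slices contains points of norm arbitrarily close to $1$. Applying this to $\frac12C+\frac12(-C)$ gives back the condition on the diameter.

\begin{definition}[see {\cite[Definition~2.3]{CLL}}]
A Banach space $Z$ is \emph{$(<\kappa)$-octahedral} if, given $\e>0$ and a subspace $W$ of density character $<\kappa$, there is $z\in S_Z$ with
\begin{equation}\label{eq:oh}
\|w+tz\|\ge(1-\e)(\|w\|+|t|)\qquad(w\in W,\ t\in\mathbb R).
\end{equation}
For $\kappa=\omega$ one takes $W$ finite-dimensional and calls $Z$ \emph{octahedral}. If $\e=0$ is also allowed, then $Z$ \emph{fails the $(-1)$-BCP$_{<\kappa}$}.
\end{definition}

The next two reformulations are known \cite[Lemma~2.8 and Proposition~2.6]{CLL}. Each follows by choosing a norming functional for one vector.

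\begin{lemma}\label{lem:series}
A Banach space $X$ has the 1-ASD2P$_\omega$ if and only if $\sum_n\lambda_nS_n$ meets $S_X$ for all slices $S_1,S_2,\dots$ and all $\lambda_n\ge0$ with $\sum_n\lambda_n=1$.
\end{lemma}
\begin{proof}
If $x_n\in S_n\cap F(x^*)$ for all $n$, then $\sum_n\lambda_nx_n\in F(x^*)\subset S_X$. Conversely, given slices $S_n$, choose $x_n\in S_n$ with $x:=\sum_n2^{-n}x_n\in S_X$, and $x^*\in S_{X^*}$ with $x^*(x)=1$. Then every $x_n$ belongs to $F(x^*)$.
\end{proof}

\begin{lemma}\label{lem:oh}
A Banach space $Z$ is $(<\kappa)$-octahedral if and only if, given $\e>0$ and $A\subset S_Z$ with $|A|<\kappa$, there is $z\in S_Z$ with $\|a+z\|\ge2-\e$ for all $a\in A$. For uncountable $\kappa$, the same condition with $\e=0$ characterizes the failure of the $(-1)$-BCP$_{<\kappa}$.
\end{lemma}
\begin{proof}
For necessity take $W=\operatorname{span}A$. For sufficiency, apply the condition to a dense subset of $S_W$ or, when $\kappa=\omega$, apply it with $\e/2$ to a finite $\e/2$-net of $S_W$. This gives $\|w+z\|\ge2-\e$ for all $w\in S_W$. A norming functional of $w+z$ is at least $1-\e$ at both $w$ and $z$, so $\|sw+tz\|\ge(1-\e)(s+t)$ for $s,t\ge0$. As $S_W=-S_W$, we get \eqref{eq:oh}.
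\end{proof}

\section{Duality}\label{sec:duality}

Part (a) below, applied to $(X,X^*)$ and $(X^*,X)$, is \cite[Theorem~3.2]{CLL}. Computing dual norms directly on $X$ makes the bidual and Goldstine's theorem unnecessary.

\begin{theorem}\label{thm:dual}
Let $X$ be a Banach space and $Y$ a subspace of $X^*$.
\begin{itemize}
\item[(a)] $(X,Y)$ has the SD2P$_{<\kappa}$ if and only if, given $\e>0$ and $A\subset S_Y$ with $|A|<\kappa$, there is $x^*\in S_{X^*}$ with $\|x^*+y^*\|\ge2-\e$ for all $y^*\in A$. In particular, the SD2P$_{<\kappa}$ of $X$ is equivalent to the $(<\kappa)$-octahedrality of $X^*$.
\item[(b)] If $X$ has the 1-ASD2P$_\omega$, then $X^*$ fails the $(-1)$-BCP$_\omega$.
\end{itemize}
\end{theorem}
\begin{proof}
For $x^*,y^*\in S_{X^*}$ we have $\|x^*+y^*\|=\sup_{x\in S_X}(x^*(x)+y^*(x))$. Hence
\[
\|x^*+y^*\|>2-\e\implies S(x^*,\e)\cap S(y^*,\e)\cap S_X\ne\emptyset\implies\|x^*+y^*\|\ge2-2\e.
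\]
In particular, $\|x^*+y^*\|=2$ when $F(x^*)$ meets every $S(y^*,1/k)$. Together with Lemma~\ref{lem:oh}, this proves (a) and (b).
\end{proof}

\section{$C(K)$ and $L_1(\mu)$ spaces}\label{sec:examples}

\subsection{$C(K)$ spaces}
We state the averaging step for $L_\infty(\mu)$ as well, since it will also give the Daugavet conditions in Corollary~\ref{cor:L1}.

\begin{lemma}\label{lem:average}
Let $X$ be $C(K)$ or $L_\infty(\mu)$, let $\varphi\in S_{X^*}$, $\e\in(0,1)$ and $n>2/\e$. If $u_1,\dots,u_n\in X$ are non-negative and $\sum_iu_i\le1$, then for some $i$ the slice $S(\varphi,\e)$ contains a function equal to $1$ on $\{u_i=1\}$.
\end{lemma}
\begin{proof}
Choose $f\in B_X$ with $\varphi(f)\ge1-\e+2/n$. The function $g_i:=(1-u_i)f+u_i$ lies in $B_X$ and equals $1$ on $\{u_i=1\}$. The mean of $g_1,\dots,g_n$ is $f+\frac1n(1-f)\sum_iu_i$, which is within $2/n$ of $f$. So the mean lies in $S(\varphi,\e)$, and therefore some $g_i$ does.
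\end{proof}

\begin{theorem}\label{thm:CK}
For every uncountable compact Hausdorff space $K$, the space $C(K)$ has the 1-ASD2P$_{<|K|}$.
\end{theorem}
\begin{proof}
Let $\delta_t$ denote evaluation at $t\in K$. For distinct points $t_1,\dots,t_n$, Urysohn's lemma gives disjointly supported continuous $u_i\colon K\to[0,1]$ with $u_i(t_i)=1$. By Lemma~\ref{lem:average}, a slice $S(\varphi,\e)$ therefore misses $F(\delta_t)$ for at most $2/\e$ points $t$.

If $A\subset S_{C(K)^*}$ and $|A|<|K|$, then the slices $S(\varphi,1/k)$ with $\varphi\in A$ and $k\ge2$ exclude at most $\max\{|A|,\omega\}<|K|$ points in total. For any other point $t$, the face $F(\delta_t)$ meets all of these slices.
\end{proof}

\begin{corollary}\label{cor:CK}
For a compact Hausdorff space $K$, the following are equivalent:
\begin{itemize}
\item[(i)] $K$ is uncountable;
\item[(ii)] $C(K)$ has the SD2P$_\omega$;
\item[(iii)] $C(K)$ has the 1-ASD2P$_\omega$;
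\item[(iv)] $C(K)^*$ is not separable;
\item[(v)] $C(K)^*$ is $\omega$-octahedral;
\item[(vi)] $C(K)^*$ fails the $(-1)$-BCP$_\omega$.
\end{itemize}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:CK} gives (i)$\implies$(iii). The definitions and Theorem~\ref{thm:dual} give (iii)$\implies$(ii)$\implies$(v) and (iii)$\implies$(vi)$\implies$(v).

(v)$\implies$(iv). Otherwise we could take $W=C(K)^*$, $\e=1/2$, $w=-z$ and $t=1$ in \eqref{eq:oh}.

(iv)$\implies$(i). If $K$ is countable, then the Riesz representation theorem gives $C(K)^*=\ell_1(K)$, which is separable.
\end{proof}

\begin{remark}
The cardinal in Theorem~\ref{thm:CK} is optimal for every $K$. Indeed, let $\psi\in S_{C(K)^*}$. Means of elements of $F(\psi)$ have norm one, so the closed sets $\{(\sigma,t)\in\{\pm1\}\times K:f(t)=\sigma\}$, where $f\in F(\psi)$, have the finite intersection property. If $(\sigma,t)$ belongs to all of them, then $F(\psi)$ misses $S(-\sigma\delta_t,1/2)$. Thus the set $\{\pm\delta_t:t\in K\}$ witnesses the failure of the 1-ASD2P$_{|K|}$.
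\end{remark}

\subsection{Lebesgue--Bochner spaces and $L_1(\mu)$}
Let $(\Omega,\Sigma,\mu)$ be a measure space. For $0<\mu(A)<\infty$ put $h_A:=\chi_A/\mu(A)$. We use the standard fact that, for atomless $\mu$ and $\delta>0$, a set of finite measure has a finite partition into sets of measure at most $\delta$.

\begin{theorem}\label{thm:L1}
If $\mu$ is atomless and $E$ is any Banach space, then $L_1(\mu;E)$ has the 1-ASD2P$_\omega$.
\end{theorem}
\begin{proof}
Let $\delta>0$. By partitioning its non-zero level sets, we can write any simple function of norm one as a convex combination of functions $h_Ax$ with $x\in S_E$ and $0<\mu(A)\le\delta$. By density, every slice contains a simple function of norm one, and hence it contains such an $h_Ax$.

Given a countable set of norm-one functionals, list it as $(\varphi_n)_{n\ge1}$ with each member repeated infinitely often. Choose successively $x_n\in S_E$ and $A_n\in\Sigma$ so that
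\[
h_{A_n}x_n\in S(\varphi_n,2^{-n})\qquad\text{and, for $n\ge2$,}\qquad\mu(A_n)\le2^{-n}\mu(A_{n-1}).
\]
The sets $B_n:=A_n\setminus\bigcup_{m>n}A_m$ are pairwise disjoint, and
\[
\mu(A_n\setminus B_n)\le\sum_{m>n}2^{-m}\mu(A_n)=2^{-n}\mu(A_n).
\]
So $\mu(B_n)>0$ and $\|h_{A_n}-h_{B_n}\|_1=2\mu(A_n\setminus B_n)/\mu(A_n)\to0$, whence $\varphi_n(h_{B_n}x_n)\to1$. Pick $x_n^*\in S_{E^*}$ with $x_n^*(x_n)=1$. The functional
\[
\psi(f):=\sum_n\int_{B_n}x_n^*\circ f\,d\mu
\]
has norm one, and $F(\psi)$ contains every $h_{B_n}x_n$. Because of the repetitions, $F(\psi)$ meets every slice determined by one of the given functionals.
\end{proof}

In the last result, localizability enters only through two standard facts: $L_1(\mu)^*=L_\infty(\mu)$, and atoms have finite measure.

\begin{corollary}\label{cor:L1}
For a localizable measure $\mu$, the following are equivalent:
\begin{itemize}
\item[(i)] $\mu$ has no atoms;
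\item[(ii)] $L_1(\mu)$ has the SD2P;
\item[(iii)] $L_1(\mu)$ has the 1-ASD2P$_\omega$;
\item[(iv)] no point of $B_{L_1(\mu)}$ is strongly exposed;
\item[(v)] $L_1(\mu)$ has the Daugavet property;
\item[(vi)] $L_\infty(\mu)$ is octahedral;
\item[(vii)] $L_\infty(\mu)$ fails the $(-1)$-BCP$_\omega$;
\item[(viii)] $L_\infty(\mu)$ has the Daugavet property.
\end{itemize}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:L1} and Lemma~\ref{lem:series} give (i)$\implies$(iii)$\implies$(ii). Theorem~\ref{thm:dual}(b) and the definitions give (iii)$\implies$(vii)$\implies$(vi). Taking adjoints gives (viii)$\implies$(v).

(ii)$\implies$(iv). A strongly exposed point lies in a slice $S$ of diameter at most $1$, and then $\frac12S+\frac12(-S)\subset\frac12B_{L_1(\mu)}$.

(i)$\implies$(viii). Write a rank-one operator on $L_\infty(\mu)$ as $Tf=\varphi(f)v$, where $\|\varphi\|=1$ and $\|v\|=\|T\|$. Let $0<\e<\min\{1,\|T\|\}$. After changing the signs of both $\varphi$ and $v$ if necessary, the set $\{v>\|T\|-\e\}$ is not null. By (i) it contains disjoint non-null sets $D_1,\dots,D_n$ with $n>2/\e$. Lemma~\ref{lem:average} with $u_i=\chi_{D_i}$ gives $g\in S(\varphi,\e)$ equal to $1$ on some $D_i$. On that set, $g+Tg\ge1+(1-\e)(\|T\|-\e)$. Letting $\e\to0$, we obtain $\|I+T\|=1+\|T\|$.

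It remains to show that an atom $A$ rules out each of (iv), (v) and (vi). Measurable functions are almost everywhere constant on $A$. Thus, if $f\in B_{L_1(\mu)}$ and $a:=\int_Af\,d\mu$, then
\[
\|f-h_A\|_1\le(1-a)+(1-|a|)\le2(1-a).
\]
So $\chi_A$ strongly exposes $h_A$, and (iv) fails. The operator $Tf:=-f\chi_A$ has rank one and $\|I+T\|\le1$, so (v) fails. Finally, every $g\in S_{L_\infty(\mu)}$ satisfies $\min_\pm\|g\pm\chi_A\|_\infty\le1$, so (vi) fails.
\end{proof}

\end{document}
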